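\documentclass[11pt]{article}

\usepackage{amssymb,amsmath}

\title{A Linear Construction of Quantized Hermitian Vector Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\id}{\mathsf{id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\qA}{\boldsymbol{\mathcal{A}}}
\newcommand{\qE}{\boldsymbol{\mathcal{E}}}
\newcommand{\qD}{\boldsymbol{D}}
\newcommand{\qP}{\boldsymbol{P}}
\newcommand{\qh}{\boldsymbol{h}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newenvironment{proof}{\par\noindent{\sc Proof:}}
                      {\hspace*{\fill}$\square$\par\medskip}

\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
Bursztyn and Waldmann proved that a (Hermitian) vector bundle can be
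quantized along any (Hermitian) star-product, uniquely up to (isometric)
equivalence, and that the quantization can be chosen local, differential or
of Vey type whenever the star-product is. We give a short proof in which no
projection is deformed. The sections of the bundle form the kernel of a
split surjective matrix $D$, and the quantized module is the kernel of
star-multiplication by the same matrix. A geometric series identifies the
two kernels. Equivalences are given by a finite sum, which a binomial series
makes isometric.
\end{abstract}

\section{Introduction}

Deformation quantization \cite{BFFLS} replaces the pointwise product of
functions on a Poisson manifold $M$ by a star-product $\star$ on
$C^\infty(M)[[\lambda]]$. The sections of a vector bundle $E \to M$ form a
module over $C^\infty(M)$, and one asks whether this module, together with a
Hermitian fiber metric, can follow the deformation. Bursztyn and Waldmann
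\cite[Thm.~3.2]{BW00} showed that it always can, in essentially one way.
Their theorem underlies the Morita theory of star-products
\cite{Bur02,BW02} and the description of matter fields on noncommutative
space-times \cite{Wal07}. Our purpose is to give a simpler proof of it, in
full generality.

The proof in \cite{BW00} writes $\Gamma^\infty(E) = P\,C^\infty(M)^n$ for a
projection $P$ and has five steps. The quadratic equation
$\qP \star \qP = \qP$ is solved by a formula of Fedosov
\cite[Eq.~(6.1.4)]{Fed96}. An induction identifies the image of $\qP$ with
$\Gamma^\infty(E)[[\lambda]]$. Projectivity of this image gives uniqueness
of the module. A second inner product is then represented by an
endomorphism, and another induction factorizes that endomorphism. Later
accounts \cite{Wal01,Bur02,Wal07} also rest on the deformed projection.
There are two other approaches, both heavier and less general: Fedosov's
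construction applies when $M$ is symplectic \cite{Wal02}, and for
differential star-products the module can be obtained by quantizing a
principal bundle, through a computation of Hochschild cohomology
\cite{BNWW}.

Our starting point is that the equation $P^2 = P$ is destroyed by a
perturbation, whereas the existence of a right inverse is not. So we
describe $\Gamma^\infty(E)$ as the kernel of a right invertible matrix $D$,
which is possible once infinite matrices are allowed. The entries of $D$
then need no quantum corrections, and existence comes down to one linear
identity, Equation (\ref{KeyEq}). For uniqueness we write down the
equivalence and, in the Hermitian case, its adjoint. None of the five steps
above is used, and every map is given by a closed formula from which its
order as a differential operator can be read off.

Section~\ref{AlgSec} fixes the definitions and proves existence and
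uniqueness for projective modules over an arbitrary deformed algebra.
Section~\ref{BundleSec} deduces the theorem for vector bundles
(Theorem~\ref{MainThm}) and computes the first order term. The applications
to Morita equivalence in \cite{BW00} are not revisited.

The tools we combine are classical. The matrix $D$ is the Eilenberg swindle
\cite{Bass} written out, and its right inverse is multiplication by the
linear clutching function $1-P+zP$ of Atiyah and Bott \cite{AB}. The closest
earlier argument we know is that of \'Alvarez, Herbera and P\v{r}\'ihoda
\cite[Lem.~3.1]{AHP}, who lift a projective module modulo a $T$-nilpotent
ideal by lifting a direct system of free modules; a similar use of
telescopes appears in \cite[Sect.~7.2.2]{Lurie}. Equation (\ref{KeyEq}) is
the two-term case of the homological perturbation lemma \cite{Crainic}. The
uniqueness proof adapts dual bases and polar decomposition, as they are used
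for Hilbert $C^*$-modules \cite{Lance}, \cite[Sect.~7]{Rieffel}. What we
contribute is their use to shorten the proof of the theorem; no result from
these papers is needed below.

\section{Deformations of projective modules}
\label{AlgSec}

\subsection{Algebraic preliminaries}
\label{PrelimSec}

Our definitions are those of \cite{BW00}. Let $\cA$ be a unital associative
algebra over a commutative ring $k$. We fix a \emph{formal deformation}
$\qA = (\cA[[\lambda]],\star)$, that is, an associative product
$a \star b = \sum_{r \geq 0} \lambda^r C_r(a,b)$ with $C_0(a,b) = ab$ and
with the same unit. Maps are always extended $\lambda$-linearly to formal
series, and $\star$ also denotes the resulting product of matrices and
columns.

In the \emph{Hermitian case}, $k = \mathsf{R}(\mathrm{i})$ for an ordered
ring $\mathsf{R} \supseteq \mathbb{Q}$ (for bundles, $k = \mathbb{C}$),
$\cA$ is a $^*$-algebra, $\lambda^* = \lambda$, and
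$(a \star b)^* = b^* \star a^*$. An \emph{inner product} on a right module
over a $^*$-algebra is an algebra-valued map $h$, linear in its second
argument, such that $h(x,ya) = h(x,y)a$ and $h(x,y)^* = h(y,x)$, and such
that $h(x,x)$ is positive and nonzero for $x \neq 0$. An element is
\emph{positive} if all positive functionals are nonnegative on it. We only
use that sums of elements $a^*a$ are positive.

\begin{definition}\label{DefDef}
A \emph{deformation} of a right $\cA$-module $\cE$ is a right $\qA$-module
structure $x \bullet a = \sum_{r \geq 0} \lambda^r R_r(x,a)$ on
$\cE[[\lambda]]$ with $R_0(x,a) = xa$. An \emph{equivalence} of deformations
is a module isomorphism of the form $\id + O(\lambda)$. If $\cE$ has an inner
product $h_0$, a \emph{Hermitian deformation} is a deformation together with
an $\qA$-valued inner product $\qh = \sum_{r \geq 0} \lambda^r h_r$.
Equivalences of Hermitian deformations are required to be isometric.
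\end{definition}

If an operator $N$ on formal series has the form $\id + O(\lambda)$, then
\begin{equation}\label{SeriesEq}
    N^{-1} = \sum_{m \geq 0} (\id - N)^m
    \qquad\text{and}\qquad
    N^{-1/2} = \sum_{m \geq 0} \binom{-1/2}{m} (N - \id)^m
\end{equation}
are well defined, the second one provided $\mathbb{Q} \subseteq k$, and
$N^{-1/2} N N^{-1/2} = \id$. Modulo any power of $\lambda$ both are
polynomials in $N$ with rational coefficients. Hence they are module maps if
$N$ is, and they are symmetric for an inner product if $N$ is.

For the rest of this section, $P \in M_n(\cA)$ is an idempotent, $Q = 1-P$,
and $\cE = P\cA^n$. The columns $e_1,\ldots,e_n \in \cE$ of $P$ satisfy
\begin{equation}\label{FrameEq}
    x = \sum_{i=1}^n e_i x_i \qquad \text{for } x \in \cE .
\end{equation}
In the Hermitian case we take $P = P^*$ and
$h_0(x,y) = \sum_i x_i^* y_i$, assumed to be definite on $\cE$ (as it is for
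$\cA = C^\infty(M)$). Then $h_0(e_i,x) = x_i$.

\subsection{Existence}

Let $\cF$ be the space of finitely supported sequences
$v = (v(0),v(1),\ldots)$ in $\cA^n$, and regard $x \in \cE$ as the sequence
$(x,0,0,\ldots)$. Define operators $D$ and $K$ on $\cF$ by
\[
    (Dv)(j) = Qv(j) + Pv(j+1), \qquad (Kv)(j) = Qv(j) + Pv(j-1),
\]
with $v(-1) = 0$. Since $P$ and $Q$ are complementary idempotents,
$(DKv)(j) = Qv(j) + Pv(j)$, and $Dv = 0$ means that
$Qv(j) = Pv(j+1) = 0$ for all $j \geq 0$. Thus
\begin{equation}\label{SwindleEq}
    DK = \id \qquad\text{and}\qquad \ker D = \cE .
\end{equation}

\begin{proposition}\label{ExistProp}
There is a deformation $\qE = (\cE[[\lambda]],\bullet)$ of $\cE$ with a
module map $\phi: \qE \to \qA^n$ such that $\phi(x) = x + O(\lambda)$. In
the Hermitian case,
\begin{equation}\label{MetricEq}
    \qh(x,y) = \sum_{i=1}^n \phi_i(x)^* \star \phi_i(y)
\end{equation}
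makes $\qE$ a Hermitian deformation.
\end{proposition}
\begin{proof}
The space $\cF[[\lambda]]$ is a right $\qA$-module under entrywise
star-multiplication. By associativity of $\star$, the operator
\[
    (\qD v)(j) = Q \star v(j) + P \star v(j+1)
\]
is a module map, so $\ker \qD$ is a submodule. Put $W = \id + K(\qD - D)$.
Then $W = \id + O(\lambda)$ is invertible, and $DK = \id$ gives
\begin{equation}\label{KeyEq}
    \qD = DW .
\end{equation}
Therefore $W$ maps $\ker \qD$ bijectively onto the kernel of $D$ in
$\cF[[\lambda]]$, which is $\cE[[\lambda]]$. We transport the module
structure along this bijection and let $\phi$ pick the first term of a
sequence:
\begin{equation}\label{BulletEq}
    x \bullet a = W\big( (W^{-1}x) \star a \big), \qquad
    \phi(x) = (W^{-1}x)(0) .
\end{equation}
Then $\phi(x \bullet a) = \phi(x) \star a$, and in order zero these formulas
give $xa$ and $x$.

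In the Hermitian case, it follows from (\ref{MetricEq}) that $\qh$ deforms
$h_0$, that $\qh(x,y \bullet a) = \qh(x,y) \star a$ and
$\qh(x,y)^* = \qh(y,x)$, and that $\qh(x,x)$ is positive. If $x \neq 0$ has
lowest term $\lambda^r \xi$, then $\qh(x,x)$ has lowest term
$\lambda^{2r} h_0(\xi,\xi) \neq 0$.
\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{UniqueProp}
Any two deformations of $\cE$ are equivalent, and so are any two Hermitian
deformations.
\end{proposition}
\begin{proof}
Let $\bullet$ and $\bullet'$ be deformations, and suppose that
$\psi: (\cE[[\lambda]],\bullet) \to \qA^n$ is a module map with
$\psi(x) = x + O(\lambda)$. Then
\begin{equation}\label{TEq}
    Tx = \sum_{i=1}^n e_i \bullet' \psi_i(x)
\end{equation}
satisfies $T(x \bullet a) = (Tx) \bullet' a$, and $T = \id + O(\lambda)$ by
(\ref{FrameEq}). So $T$ is an equivalence. Taking $\psi = \phi$ shows that
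every deformation is equivalent to the one in Proposition~\ref{ExistProp}.

Now let $(\bullet,\qh)$ and $(\bullet',\qh')$ be any two Hermitian
deformations. We can take $\psi_i = \qh(e_i,\cdot\,)$, and we can also
exchange the roles of the two deformations. This gives module equivalences
in opposite directions,
\[
    Tx = \sum_i e_i \bullet' \qh(e_i,x), \qquad
    Sy = \sum_i e_i \bullet \qh'(e_i,y),
\]
and they are adjoint to each other:
\[
    \qh'(Tx,y) = \sum_i \qh(x,e_i) \star \qh'(e_i,y) = \qh(x,Sy).
\]
Hence $N = ST = \id + O(\lambda)$ is a module map for $\bullet$ with
$\qh(x,Ny) = \qh'(Tx,Ty)$. The right side is Hermitian in $x$ and $y$, so $N$
is symmetric for $\qh$. By (\ref{SeriesEq}), $N^{-1/2}$ is a symmetric module
map too. Thus
\begin{equation}\label{UEq}
    U = TN^{-1/2}
\end{equation}
is a module equivalence, and
\[
    \qh'(Ux,Uy) = \qh(N^{-1/2}x, NN^{-1/2}y)
    = \qh(x, N^{-1/2}NN^{-1/2}y) = \qh(x,y).
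\]
\end{proof}

Projectivity, which was not used, is a consequence. For $\bullet' = \bullet$
and $\psi = \phi$, the automorphism (\ref{TEq}) of $\qE$ factors through
$\qA^n$. So $\qE$, and with it every deformation of $\cE$, is a direct
summand of $\qA^n$.

\section{Quantization of vector bundles}
\label{BundleSec}

\subsection{The Bursztyn--Waldmann theorem}

Let $\cA = C^\infty(M)$ be the complex-valued smooth functions on a second
countable manifold $M$, not necessarily compact, with complex conjugation as
involution. A (Hermitian) \emph{deformation quantization} of a (Hermitian)
vector bundle $E \to M$ is a (Hermitian) deformation of $\Gamma^\infty(E)$.

\begin{definition}
A formal series of maps in one or several arguments, between spaces of
sections, is \emph{local} if its coefficients are local in each argument,
and \emph{differential} if they are multidifferential operators. It is
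\emph{of Vey type} if, moreover, the coefficient of $\lambda^r$ has order at
most $r$ in each argument. A deformation quantization has one of these three
\emph{types} if $\bullet$ does and, in the Hermitian case, $\qh$ does.
\end{definition}

As in \cite{BW00}, we start from the classical fact that a Hermitian bundle
embeds isometrically in a trivial one. We recall the argument. By
\cite[Lem.~2.7]{Munkres}, every open cover of $M$ has a refinement made of
$\dim M + 1$ families of pairwise disjoint open sets. So $M$ is covered by
finitely many open sets $O_\alpha$ over which $E$ has orthonormal frames
$(s_{\alpha\mu})_\mu$. Choose real smooth functions $\chi_\alpha$ supported
in $O_\alpha$ with $\sum_\alpha \chi_\alpha^2 = 1$. Then
$x \mapsto (h_0(\chi_\alpha s_{\alpha\mu},x))_{\alpha,\mu}$ is an isometric
bundle map $E \to M \times \mathbb{C}^n$. If $P$ is the orthogonal projection
onto its image, it identifies $(\Gamma^\infty(E),h_0)$ with $P\cA^n$ and the
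inner product of Section~\ref{PrelimSec}. A bundle without a metric can be
given an auxiliary one.

\begin{theorem}[{\cite[Thm.~3.2]{BW00}}]\label{MainThm}
Let $\star$ be a (Hermitian) formal deformation of $C^\infty(M)$. Every
complex (Hermitian) vector bundle over $M$ has a (Hermitian) deformation
quantization with respect to $\star$, and any two are (isometrically)
equivalent. If $\star$ is local, differential or of Vey type, then there is
such a deformation quantization of the same type.
\end{theorem}
\begin{proof}
Write $\Gamma^\infty(E) = P\cA^n$ as above. Propositions~\ref{ExistProp} and
\ref{UniqueProp} give existence and uniqueness.

Each of the three types is preserved by sums, by conjugating an output, by
inserting a fixed section in one argument, and by composition. For Vey type,
the last point holds because orders and powers of $\lambda$ both add under
composition. Each type is therefore also preserved by the series
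(\ref{SeriesEq}), whose coefficients are finite sums of compositions.

The operators $D$ and $K$ have order zero, and $\qD$ has the type of
$\star$. Each of them increases the length of a sequence by at most one, so
any given coefficient of (\ref{BulletEq}) involves only finitely many copies
of $\cA^n$. It follows that $W$ and $W^{-1}$ have the type of $\star$. By
(\ref{BulletEq}) and (\ref{MetricEq}), so do $\bullet$, $\phi$ and $\qh$.
\end{proof}

The same observation applies to (\ref{TEq}) and (\ref{UEq}): if $\star$ and
two (Hermitian) deformation quantizations have a common type, then the two
are related by an (isometric) equivalence of that type.

\subsection{The first order term}

We close by comparing our formulas with those of \cite{BW00}; this is not
needed for the theorem. Let $\pi v = (Pv(0),0,0,\ldots)$. Then
$KD = \id - \pi$, so $W = \pi + K\qD$ agrees with $\pi$ on $\ker \qD$.
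Expanding $W^{-1}$ in (\ref{BulletEq}), we get
\[
    x \bullet a = P\big(\phi(x) \star a\big), \qquad
    \phi(x) = x - \lambda\, Q\, C_1(Q,x) + O(\lambda^2),
\]
where the factors $P$ and $Q$ in front act by the undeformed product. Since
$PQ = 0$, this gives $R_1(x,a) = P\,C_1(x,a)$, the semi-classical term found
in \cite[Eq.~(3.1)]{BW00}.

\end{document}
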